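\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[Diagonal tau-functions and Hall's condition]{Connected Correlators of Diagonal Tau-Functions, Hall's Marriage Condition, and Weighted Double Hurwitz Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

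\begin{abstract}
We prove a finite closed formula for the connected correlators of an arbitrary diagonal tau-function $\tau_f$ of the 2d Toda lattice hierarchy. It is a sum over pairs of hypergraphs satisfying Hall's marriage condition, weighted by finite differences of $f$. Unlike the alternating cycle formula of Wang and Yang, it displays the order of the genus expansion term by term, and it has no cancellation when these differences are nonnegative. We deduce a sharp positivity criterion for correlators of bounded order, a random graph formula for weighted double Hurwitz numbers with rational-times-exponential weights, monotonicity under merging of parts, and a genus zero formula for every weight.
\end{abstract}

\keywords{2d Toda lattice hierarchy; connected correlators; Hall's condition; weighted double Hurwitz numbers}
\subjclass[2020]{37K10; 14N10; 05A15}
\maketitle

\section{Introduction}

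\subsection{Double Hurwitz numbers and diagonal tau-functions}

Double Hurwitz numbers count branched covers of the sphere with prescribed profiles $\mu$, $\nu$ over two points. Okounkov~\cite{Ok} proved that they generate a tau-function of the 2d Toda lattice hierarchy. It belongs to the family of diagonal tau-functions
\[
\tau_f=\langle 0|\Gamma_+(\bm t^+)\exp(\hat f)\Gamma_-(\bm t^-)|0\rangle,
\qquad
\hat f=\sum_{s\in\bZ+\frac12}f(s)\,{:}\psi_s\psi^*_{-s}{:}.
\]
Other choices of $f$ give completed cycles and the stationary Gromov--Witten invariants of $\mathbb P^1$ relative to two points~\cite{OP,SSZ}, monotone and mixed Hurwitz numbers~\cite{GGN}, and general weighted Hurwitz numbers~\cite{GH}. In each case the connected counts are encoded by
\[
C(\mu,\nu)=\frac{\partial^{n+m}\log\tau_f}{\partial t^+_{\mu_1}\cdots\partial t^+_{\mu_n}\,\partial t^-_{\nu_1}\cdots\partial t^-_{\nu_m}}\bigg|_{\bm t=0}.
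\]
These correlators vanish unless $|\mu|=|\nu|$. We write $d$ for the common size.

Several methods compute them. For ordinary Hurwitz numbers, Johnson~\cite{Jo} gave an algorithm which produces a sum of products of hyperbolic sines in each chamber of polynomiality. It was extended to completed cycles in~\cite{SSZ}, and to mixtures of simple, monotone and strictly monotone ramification in~\cite{HKL}. For general weights there are operator-valued graph sums in which one family of times is a parameter~\cite{BDKS}, tropical formulas~\cite{HOW}, and Taylor expansions in genus zero~\cite{NZ}. Wang and Yang~\cite[Theorem~1.1]{WY} obtained one formula for all $f$, $\mu$ and $\nu$. It gives $C(\mu,\nu)$ as a coefficient in a signed sum over $(n+m)$-cycles of products of infinite series.

\subsection{Motivation}

The cycle formula involves a great deal of cancellation. In the Hurwitz examples its terms are of order $1$ in the genus parameter $\hbar$, whereas the sum is of order $\hbar^{n+m-2}$. The sign of the sum, and the way it changes with $\mu$ and $\nu$, cannot be read from the terms. Our aim is to carry out this cancellation in closed form while keeping $f$ arbitrary.

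The method is to expand the entries of the Lax operators in finite differences of $f$. The signs then combine into the indicator function of Hall's condition. The last step is a special case of Reineke's Harder--Narasimhan inversion~\cite{Re}. The main new ingredient is the expansion itself (Lemma~\ref{lem-expand}), which makes this inversion available for every $f$.

\subsection{Main results}

Put $\phi(k)=f(-k-\frac12)$ for $k\in\bZ$. Let $T\phi(k)=\phi(k+1)$ and $\Delta=T-1$. The parts of $\mu$ and $\nu$ may be listed in any order. Let
\[
V=V^+\sqcup V^-,\qquad V^+=\{1,\dots,n\},\qquad V^-=\{n+1,\dots,n+m\},
\]
and set $a_i=\mu_i$, $a_{n+j}=\nu_j$. For $S\subset V$ write $S^\pm=S\cap V^\pm$ and
\[
\mu(S)=\sum_{v\in S^+}a_v,\quad \nu(S)=\sum_{v\in S^-}a_v,\quad e(S)=\mu(S)-\nu(S),\quad \Delta_S=\prod_{v\in S}(T^{a_v}-1).
\]

A \emph{hyperedge} is a subset $E\subset V$ with $E^+$ and $E^-$ both nonempty. A \emph{hypergraph} on $U\subset V$ is a set $\Gamma$ of hyperedges contained in $U$. Fix a root $o\in U$. A subset $P\subset U$ is called
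\begin{itemize}
\item \emph{closed}, if $E^+\subset P$ for every $E\in\Gamma$ such that $E^-$ meets $P$;
\item \emph{deficient}, if $\varnothing\ne P\ne U$, and either $o\notin P$ and $e(P)<0$, or $o\in P$ and $e(U\setminus P)\ge0$.
\end{itemize}
We call $\Gamma$ a \emph{Hall hypergraph} on $(U,o)$ if no closed set is deficient. This is the marriage condition for supplies $\mu_i$ and demands $\nu_j$, where the root absorbs the imbalance and decides ties. For $y\in\bZ$ define
\begin{equation}\label{eq-Z}
Z_{U,o}(y)=\ee^{\phi(z+\nu(U))-\phi(z)}\sum_{\Gamma\text{ Hall on }(U,o)}\ \prod_{E\in\Gamma}\big(\ee^{\Delta_E\phi(z)}-1\big),
\qquad z=y-\mu(U).
\end{equation}

\begin{Theorem}\label{thm-main}
For every $f\colon\bZ+\frac12\to\bC$ and all $\mu,\nu$ of size $d\ge1$,
\begin{equation}\label{eq-main}
C(\mu,\nu)=\sum_{\substack{U\sqcup U'=V\\ 1\in U,\ n+1\in U'}}\ \sum_{y=0}^{e(U)-1}Z_{U,1}(y)\,Z_{U',n+1}\big(y-e(U)\big),
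\end{equation}
where the inner sum is empty if $e(U)\le0$.
\end{Theorem}

The formula is finite, involves neither a recursion nor a coefficient extraction, and holds on the walls as well as in the chambers. Each term is $O(\hbar^{n+m-2})$ in the genus expansion (Section~\ref{sec-genus}).

It also settles a positivity question. By~\cite{GH}, the correlators are nonnegative when all Taylor coefficients of the weight generating function are nonnegative. We show that $N$-point correlators need only the differences of order less than $N$, however large $d$ is, and that this is sharp.

\begin{Theorem}\label{thm-pos}
Let $f$ be real and $N\ge3$. Consider the following statements.
\begin{itemize}
\item[(i)] $\Delta^j\phi(k)\ge0$ for all $k\in\bZ$ and $2\le j\le N-1$.
\item[(ii)] For every $\beta>0$ and $l\in\bZ$, all connected correlators with $n+m\le N$ of the function $s\mapsto\beta f(s+l)$ are nonnegative.
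\end{itemize}
Then {\rm(i)} implies {\rm(ii)}, and in fact every term of \eqref{eq-main} is nonnegative. If $N$ is even, {\rm(i)} and {\rm(ii)} are equivalent.
\end{Theorem}

Finally, $\tau_f$ depends only on the content weight $r(k)=\ee^{\phi(k)-\phi(k-1)}$, and it makes sense also when $r$ has zeros.

\begin{Theorem}\label{thm-prob}
Let
\begin{equation}\label{eq-rat}
r(k)=\ee^{\beta k}\,\frac{(u_1+k)\cdots(u_s+k)}{(w_1-k)\cdots(w_{s'}-k)},
\qquad \beta\ge0,\quad u_c\in\bZ_{\ge0},\quad w_c>d-1,
\end{equation}
be nonconstant. Put $k_0=\min_c u_c$, with $k_0=\infty$ if $s=0$. There are explicit random hypergraphs $\bG_k$ on $d+d$ points, not depending on $\mu$ and $\nu$, such that
\begin{equation}\label{eq-prob}
C(\mu,\nu)=\sum_{k=1}^{k_0}r(1-k)\,r(2-k)\cdots r(d-k)\cdot\Prob\big(\bG_k/(\mu,\nu)\text{ is Hall on }(V,o)\big).
\end{equation}
Here $\bG_k/(\mu,\nu)$ is obtained by contracting the points in groups of sizes $\mu_i$ and $\nu_j$, and $o\in V$ is arbitrary. Moreover, $C(\mu,\nu)$ does not decrease when two parts of $\mu$, or two parts of $\nu$, are replaced by their sum.
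\end{Theorem}

The family \eqref{eq-rat} contains the weights of ordinary, monotone and mixed double Hurwitz numbers, and of constellations.

Section~\ref{sec-pre} contains the preliminaries. In Section~\ref{sec-lax} we write the correlators in terms of Lax operators, and in Section~\ref{sec-formula} we prove Theorems~\ref{thm-main} and~\ref{thm-pos}. Section~\ref{sec-random} treats rational weights and proves Theorem~\ref{thm-prob}. Applications to Hurwitz numbers are given in Section~\ref{sec-app}.

\section{Preliminaries}\label{sec-pre}

\subsection{Content products and a finite determinant}

For $k\in\bZ$ let
\[
\tau^{[k]}=\sum_\lambda s_\lambda(\bm t^+)s_\lambda(\bm t^-)\prod_{\Box\in\lambda}r\big(k+c(\Box)\big),
\]
where $c(\Box)$ is the content. The eigenvalues of $\exp(\hat f)$ computed in \cite[Section~5.2]{WY} give $\tau_f=\tau^{[0]}$. Let $C^{[k]}(\mu,\nu)$ be the connected correlators of $\tau^{[k]}$. Each is a homogeneous polynomial of degree $d$ in $r(k-d+1),\dots,r(k+d-1)$, and is divisible by $r(k)$. In particular, the other values of $r$ may be changed at will. We put
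\[
D(\mu,\nu)=C^{[1]}(\mu,\nu)-C^{[0]}(\mu,\nu).
\]

Consider the vector space with basis $b_x$, $x\ge-d$, and the operators
\[
\Lambda b_x=b_{x-1},\qquad \Lambda b_{-d}=0,\qquad Ab_{x-1}=r(x)\,b_x.
\]
For an operator $X$, let $X_{xy}$ be the coefficient of $b_x$ in $Xb_y$. Let $\Pi_k$ be the coordinate projection onto the span of the $b_x$ with $x<k$.

\begin{Lemma}\label{lem-det}
Let $k\in\{0,1\}$ and $\deg t_j^-=j$. Up to terms of degree greater than $d$ in $\bm t^-$,
\[
\tau^{[k]}=\det\Big(\Pi_k\,\ee^{\sum_jt_j^+\Lambda^j}\,\ee^{\sum_jt_j^-A^j}\,\Pi_k\Big),
\]
where the determinant is taken on the range of $\Pi_k$.
\end{Lemma}

\begin{proof}
The $(x,y)$ entries of the two exponentials are $h_{y-x}(\bm t^+)$ and $h_{x-y}(\bm t^-)\ee^{\phi(x)-\phi(y)}$. Apply the Cauchy--Binet formula, and write the intermediate indices as $\lambda_i-i+k$ for $1\le i\le d+k$. By the Jacobi--Trudi formula~\cite{Mac}, the term indexed by $\lambda$ is
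\[
s_\lambda(\bm t^+)s_\lambda(\bm t^-)\prod_i\ee^{\phi(\lambda_i-i+k)-\phi(k-i)}.
\]
The last product is the content product, and all $\lambda$ with $|\lambda|\le d$ occur. Both sides are polynomial in $r$, so the identity persists when $r$ has zeros.
\end{proof}

\subsection{Hall's condition}

Fix $o\in U\subset V$. Put $\theta(v)=e(\{v\})+1/|U|$ for $v\in U\setminus\{o\}$. Extend $\theta$ additively to subsets, choosing $\theta(o)$ so that $\theta(U)=0$. Since $e$ takes integer values, $\theta(P)\neq0$ for every nonempty proper subset $P$, and
\[
P\text{ is deficient}\iff\theta(P)<0.
\]
Every Hall hypergraph is connected. Otherwise a component and its complement would both be closed, and one of them would be deficient.

Let $\bm S=(S_1,\dots,S_p)$ be an ordered partition of $U$ into nonempty blocks, and write $P_l=S_1\cup\dots\cup S_l$, $P_0=\varnothing$. We say that $\Gamma$ is \emph{compatible} with $\bm S$ if all $P_l$ are closed. This means that for each $E\in\Gamma$, no vertex of $E^+$ lies in a later block than a vertex of $E^-$. Let $\cO(U,o)$ be the set of all $\bm S$ for which $P_1,\dots,P_{p-1}$ are deficient.

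The following is a case of Reineke's inversion~\cite{Re}. We include a direct proof.

\begin{Lemma}\label{lem-hall}
For any hypergraph $\Gamma$ on $U$, the sum of $(-1)^{p-1}$ over all $\bm S\in\cO(U,o)$ compatible with $\Gamma$ is $1$ if $\Gamma$ is Hall on $(U,o)$, and $0$ otherwise.
\end{Lemma}

\begin{proof}
Let $\cD$ be the set of closed deficient subsets, ordered by inclusion. The sum in question is $\sum(-1)^{|c|}$ over all chains $c$ in $\cD$, including the empty one. It equals $1$ if $\cD$ is empty.

Suppose that $\cD\neq\varnothing$, and let $P_*\in\cD$ minimize $\theta$ among all closed sets. Unions and intersections of closed sets are closed. Hence, for $P\in\cD$,
\[
\theta(P\cap P_*)=\theta(P)+\theta(P_*)-\theta(P\cup P_*)\le\theta(P)<0,
\]
so that $P\cap P_*\in\cD$.

Let $g(P)$ be the signed number of chains with largest element $P$. Removing this element shows that $\sum_{Q\in\cD,\,Q\subset P}g(Q)=-1$. Subtracting the same identity for $P\cap P_*$, we get
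\[
\sum_{Q\in\cD,\ Q\subset P,\ Q\not\subset P_*}g(Q)=0.
\]
By induction on $|P|$, it follows that $g(P)=0$ whenever $P\not\subset P_*$. The total is therefore $1+\sum_{Q\in\cD,\,Q\subset P_*}g(Q)=0$.
\end{proof}

\section{Connected correlators and Lax operators}\label{sec-lax}

In this section we carry out the dressing construction of the 2d Toda hierarchy~\cite{UT} over a ring of nilpotent variables. The weight $r$ is arbitrary.

\subsection{Triangular factorization}

Introduce commuting variables $\eps_v$ with $\eps_v^2=0$, and put $\eps_S=\prod_{v\in S}\eps_v$. Substitute
\[
t_j^\pm=\sum_{v\in V^\pm,\ a_v=j}\eps_v.
\]
Then $C^{[k]}(\mu,\nu)$ is the coefficient of $\eps_V$ in $\log\tau^{[k]}$. The product of exponentials in Lemma~\ref{lem-det} becomes $\sum_{S\subset V}\eps_SM_S$, where
\[
M_S=\Lambda^{\mu(S)}A^{\nu(S)}.
\]
Note that $M_S$ sends $b_y$ to a multiple of $b_{y-e(S)}$.

Fix $W\subset V$ and let $M=\sum_{S\subset W}\eps_SM_S$. Define $X$ and $Y$ to be the sums of
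\[
(-1)^p\eps_{S_1}\cdots\eps_{S_p}M_{S_1}\cdots M_{S_p}
\]
over all $p\ge0$ and all sequences of disjoint nonempty subsets of $W$ satisfying, for every $l$,
\[
e(S_1\cup\dots\cup S_l)<0\quad\text{in the case of }X,\qquad
e(S_l\cup\dots\cup S_p)\ge0\quad\text{in the case of }Y.
\]

\begin{Lemma}\label{lem-fact}
We have $XMY=1$. The inverse of $\Pi_kM\Pi_k$ on the range of $\Pi_k$ is $Y\Pi_kX$.
\end{Lemma}

\begin{proof}
Consider expressions $1+\sum_{S\ne\varnothing}\eps_SK_S$ in which each $K_S$ lowers the index by $e(S)$. Call such an expression negative if only sets with $e(S)<0$ occur, and nonnegative if only sets with $e(S)\ge0$ occur. Each class is a group. By definition $X$ is negative and $Y$ is nonnegative.

Let $e(S)<0$. In the coefficient of $\eps_S$ in $XM$, the terms using the summand $1$ of $M$ cancel those using the other summands. So $XM$ is nonnegative. In the same way $MY$ is negative. Thus $XMY$ belongs to both groups, and equals $1$.

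A negative $K$ satisfies $\Pi_kK=\Pi_kK\Pi_k$, and a nonnegative $K$ satisfies $K\Pi_k=\Pi_kK\Pi_k$. Hence $\Pi_kM\Pi_k=(\Pi_kX^{-1}\Pi_k)(\Pi_kY^{-1}\Pi_k)$, and its inverse is $(\Pi_kY\Pi_k)(\Pi_kX\Pi_k)=Y\Pi_kX$.
\end{proof}

\subsection{Computation of correlators}

For $o\in V\setminus W$ put
\[
N_o=\sum_{S\subset W}\eps_SM_{S\cup\{o\}},\qquad L_o=XN_oY.
\]
If $o\in V^+$, then $N_o=\Lambda^{a_o}M$ and $L_o=X\Lambda^{a_o}X^{-1}$. If $o\in V^-$, then $N_o=MA^{a_o}$ and $L_o=Y^{-1}A^{a_o}Y$. So the $L_o$ are powers of the two Lax operators.

Let $o\in U\subset W\cup\{o\}$. Multiplying out $XN_oY$, we see that the coefficient of $\eps_{U\setminus\{o\}}$ in $L_o$ is
\begin{equation}\label{eq-LU}
L_{U,o}=\sum_{\bm S\in\cO(U,o)}(-1)^{p-1}M_{S_1}\cdots M_{S_p}.
\end{equation}
Indeed, the block containing $o$ comes from $N_o$. The conditions on the earlier blocks, which come from $X$, and on the later blocks, which come from $Y$, are exactly the two cases in the definition of a deficient set.

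\begin{Proposition}\label{prop-lax}
For any $o\in V$ we have $D(\mu,\nu)=(L_{V,o})_{00}$. Moreover,
\[
C(\mu,\nu)=\sum_{\substack{U\sqcup U'=V\\ 1\in U,\ n+1\in U'}}\ \sum_{y=0}^{e(U)-1}(L_{U,1})_{y-e(U),\,y}\,(L_{U',n+1})_{y,\,y-e(U)}.
\]
\end{Proposition}

\begin{proof}
First take $W=V\setminus\{o\}$. By Lemmas~\ref{lem-det} and~\ref{lem-fact}, the coefficient of $\eps_o$ in $\log\tau^{[k]}$ is $\tr(Y\Pi_kXN_o)=\tr(\Pi_kL_o)$. Subtracting the case $k=0$ from the case $k=1$ gives the first claim.

Now take $W=V\setminus\{1,n+1\}$, $\Pi=\Pi_0$ and $R=Y\Pi X$. The full operator is
\[
M+\eps_1N_1+\eps_{n+1}N_{n+1}+\eps_1\eps_{n+1}\Lambda^{\mu_1}MA^{\nu_1}.
\]
Since $M^{-1}=YX$, we have $\Lambda^{\mu_1}MA^{\nu_1}=N_1YXN_{n+1}$. The coefficient of $\eps_1\eps_{n+1}$ in the logarithm of the determinant is therefore
\[
\tr(RN_1YXN_{n+1})-\tr(RN_1RN_{n+1})=\tr\big(\Pi L_1(1-\Pi)L_{n+1}\big)=\sum_{x<0\le y}(L_1)_{xy}(L_{n+1})_{yx}.
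\]
All traces are finite sums because $\Pi$ has finite rank. Take the coefficient of $\eps_W$. The entry $(L_{U,1})_{xy}$ vanishes unless $x=y-e(U)$, and then $x<0\le y$ means $0\le y<e(U)$.
\end{proof}

\section{A formula for the connected correlators}\label{sec-formula}

\subsection{Expansion in finite differences}

We now write each product in \eqref{eq-LU} as a sum over hypergraphs. The point is that the weight of a hypergraph does not depend on $\bm S$.

\begin{Lemma}\label{lem-expand}
Let $\bm S$ be an ordered partition of $U$, and suppose that $z=y-\mu(U)\ge-d$. Then
\[
(M_{S_1}\cdots M_{S_p})_{y-e(U),\,y}=\ee^{\phi(z+\nu(U))-\phi(z)}\sum_{\Gamma\text{ compatible with }\bm S}\ \prod_{E\in\Gamma}\big(\ee^{\Delta_E\phi(z)}-1\big).
\]
\end{Lemma}

\begin{proof}
Apply the factors to $b_y$ from right to left. The index never drops below $z$, so the truncation of $\Lambda$ plays no role. The factor $A^{\nu(S_l)}$ raises the index from $z+\mu(P_l)+\nu(U\setminus P_l)$ to $z+\mu(P_l)+\nu(U\setminus P_{l-1})$. The matrix entry is thus the exponential of
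\begin{equation}\label{eq-exponent}
\sum_{l=1}^p\Big(\phi\big(z+\mu(P_l)+\nu(U\setminus P_{l-1})\big)-\phi\big(z+\mu(P_l)+\nu(U\setminus P_l)\big)\Big).
\end{equation}
For any $Q\subset V$, expanding $\prod_{v\in Q}\big(1+(T^{a_v}-1)\big)$ gives
\[
\phi\Big(z+\sum_{v\in Q}a_v\Big)=\sum_{E\subset Q}\Delta_E\phi(z).
\]
Hence the $l$-th summand of \eqref{eq-exponent} is the sum of $\Delta_E\phi(z)$ over those $E\subset U$ for which $S_l$ is the first block meeting $E^-$, and $E^+\subset P_l$.

Sum over $l$. The sets with $E^+=\varnothing$ contribute $\phi(z+\nu(U))-\phi(z)$. The remaining sets are exactly the hyperedges compatible with $\bm S$, each taken once. For each of them write $\ee^{\Delta_E\phi(z)}=1+(\ee^{\Delta_E\phi(z)}-1)$, and expand the product.
\end{proof}

Insert this into \eqref{eq-LU} and sum first over $\bm S$. By Lemma~\ref{lem-hall} only the Hall hypergraphs survive, each with coefficient $1$. We obtain

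\begin{Proposition}\label{prop-entry}
If $y-\mu(U)\ge-d$, then $(L_{U,o})_{y-e(U),\,y}=Z_{U,o}(y)$. In particular, $D(\mu,\nu)=Z_{V,o}(0)$ for every $o\in V$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
In Proposition~\ref{prop-lax} we have $y-\mu(U)\ge-d$. Since $e(U)+\mu(U')=\nu(U')$, we also have $y-e(U)-\mu(U')\ge-d$. So Proposition~\ref{prop-entry} applies to both factors.
\end{proof}

Only the values $\phi(k)$ with $-d\le k\le d-1$ enter \eqref{eq-main}. The lower bound was just checked. The upper bound follows from $y+\nu(U)<\mu(U)$ and $y-e(U)+\nu(U')<\nu(U')$.

\subsection{Examples for small $(n,m)$}

Write $w_E=\ee^{\Delta_E\phi(z)}-1$ and $r_k=r(k)$.

\begin{Example}
For $(n,m)=(1,1)$ both hypergraphs are empty, and $C((d),(d))=\sum_{y=0}^{d-1}r_{y-d+1}\cdots r_y$. This is the sum over hook partitions.
\end{Example}

\begin{Example}\label{ex-22}
Let $(n,m)=(2,2)$, and suppose that $\mu_1$ is a smallest one of the four parts. The set $\{1\}$ is always closed, so a term with $U\ne\{1\}$ requires $0<e(U)<\mu_1$. There is no such $U$. A hypergraph on $U'=\{2,3,4\}$ is Hall exactly when it is connected. Therefore
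\[
C(\mu,\nu)=\sum_{z=-d}^{\mu_1-d-1}\ee^{\phi(z+d)-\phi(z)}\Big(w_{23}w_{24}+w_{234}(1+w_{23})(1+w_{24})\Big).
\]
For $r_k=\ee^{\beta k}$ we have $w_{234}=0$, and the sum over $z$ is geometric. With $\varsigma(x)=2\sinh(x/2)$ the result is
\[
\varsigma(\beta d\mu_1)\,\varsigma(\beta\mu_2\nu_1)\,\varsigma(\beta\mu_2\nu_2)/\varsigma(\beta d),
\]
a product of the kind found in~\cite{Jo}.
\end{Example}

\begin{Example}
Take $\mu=\nu=(2,1)$, which lies on a wall, with the two parts $2$ as roots. The sets $U=\{1\}$ and $U=\{1,4\}$ contribute
\[
\sum_{y=0}^1r_{y-1}r_y(r_{y+1}-r_y-r_{y-1}+r_{y-2})\qquad\text{and}\qquad r_0(r_1-r_{-1})^2.
\]
The total is $r_0(r_1r_2+r_{-1}r_{-2})-r_0^2(r_1+r_{-1})$. This is the character sum for $S_3$ minus the disconnected term $C((2),(2))\,C((1),(1))$, as it should be.
\end{Example}

\begin{Remark}
For quadratic $f$ only two-element hyperedges occur. The sum over Hall graphs is then a count of stable thin representations of a bipartite quiver, as in~\cite{Re}. The link between wall-crossing and commutators in the quantum torus, which is the algebra used in~\cite{Jo}, is well known; see~\cite{FS,Bo}. Our contribution is the general case, where a product of operators is no longer determined by factors attached to pairs of vertices.
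\end{Remark}

\begin{Remark}
In general \eqref{eq-main} has many more terms than the cycle formula of~\cite{WY}, and we do not propose it as a faster algorithm. Its advantage is the control of the sign and order of each term.
\end{Remark}

\subsection{The positivity criterion}

\begin{proof}[Proof of Theorem~\ref{thm-pos}]
Assume (i). This condition is preserved by translation and by positive scaling, so it suffices to treat $f$ itself. Since $U$ and $U'$ are nonempty, each hyperedge in \eqref{eq-main} satisfies $2\le|E|\le n+m-1$. Moreover,
\[
\Delta_E=\Delta^{|E|}\prod_{v\in E}\big(1+T+\dots+T^{a_v-1}\big).
\]
So $\Delta_E\phi\ge0$, and all terms are nonnegative.

Conversely, assume (ii) with $N$ even. Let $2\le d\le N/2$ and $\mu=(1^d)$, and let $\nu$ be $(1^d)$ or $(2,1^{d-2})$. Replace $\phi$ by $\beta\phi$ in \eqref{eq-main} and let $\beta\to0$. Hall hypergraphs are connected and $n+m\ge3$, so there is no constant term. The linear term comes from the cases where one of $U,U'$ is a single vertex and the other is a single hyperedge.

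If $U'=\{n+1\}$, then $e(U\setminus\{1\})=\nu_1-1\ge0$. The closed set $\{1\}$ is then deficient, and there is no contribution.

If $U=\{1\}$, then $y=0$, and the base point of the second factor is $z=-d$. The hypergraph with the single hyperedge $U'$ is Hall. Indeed, a closed set $P$ either lies in $V^+$ or contains $(U')^+$. In the first case it is not deficient. In the second case, either it omits the root and $e(P)\ge\nu_1-1\ge0$, or it contains the root and its complement lies in $V^-$.

Hence $C(\mu,\nu)=\beta\,\Delta_{V\setminus\{1\}}\phi(-d)+O(\beta^2)$. Applying this to all translates of $\phi$ and to both choices of $\nu$, we find that
\[
\Delta^{2d-1}\phi\ge0\qquad\text{and}\qquad(1+T)\Delta^{2d-2}\phi\ge0
\]
on $\bZ$. The sum of these two functions is $2T\Delta^{2d-2}\phi$, so $\Delta^{2d-2}\phi\ge0$ as well. As $d$ runs from $2$ to $N/2$, this gives (i).
\end{proof}

\section{Rational weights and random hypergraphs}\label{sec-random}

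\subsection{Linear factors}

The differences of $\log(u+k)$ alternate in sign, so linear factors of the weight need a different expansion. In this section we write
\begin{equation}\label{eq-gen}
r(k)=\ee^{\phi(k)-\phi(k-1)}\prod_{c=1}^s(u_c+k),
\end{equation}
so that $\phi$ now describes only the first factor.

Attach to each $v\in V$ a set $B_v$ of $a_v$ points, and let $B_S=\bigsqcup_{v\in S}B_v$. A \emph{matching} on $U$ is a set $\mathfrak m$ of disjoint pairs in $B_{U^+}\times B_{U^-}$. A pair in $B_i\times B_j$ induces the hyperedge $\{i,j\}$. We write $(u)_k=u(u-1)\cdots(u-k+1)$. The next lemma is the factorization theorem for Ferrers boards~\cite{GJW}.

\begin{Lemma}\label{lem-rook}
Let $r(k)=u+k$, $y-\mu(U)\ge-d$ and $x=y-e(U)$. Then
\[
(M_{S_1}\cdots M_{S_p})_{xy}=\sum_{\mathfrak m\text{ compatible with }\bm S}(u+x)_{\nu(U)-|\mathfrak m|}.
\]
\end{Lemma}

\begin{proof}
By the description of the indices in the proof of Lemma~\ref{lem-expand}, the left-hand side is
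\[
\prod_{l=1}^p\big(u+x+\mu(P_l)-\nu(P_{l-1})\big)_{\nu(S_l)}.
\]
Both sides are polynomials in $u$, so we may assume that $K=u+x$ is a large integer. Count the injections $B_{U^-}\to B_{U^+}\sqcup\{1,\dots,K\}$ which map $B_{S_l^-}$ into $B_{P_l^+}\sqcup\{1,\dots,K\}$ for every $l$. Choosing the images block by block gives the product. Sorting the injections by their part with values in $B_{U^+}$ gives the sum.
\end{proof}

The matrix entries of $M_{S_1}\cdots M_{S_p}$ are multiplicative in $r$. Also, a union of hypergraphs is compatible with $\bm S$ exactly when each of them is. Multiplying the expansions of Lemmas~\ref{lem-expand} and~\ref{lem-rook} and applying Lemma~\ref{lem-hall} to the union, we conclude the following.

\begin{Theorem}\label{thm-rook}
For the weight \eqref{eq-gen}, formula \eqref{eq-main} holds with
\[
Z_{U,o}(y)=\ee^{\phi(z+\nu(U))-\phi(z)}\sum_{\Gamma,\mathfrak m_1,\dots,\mathfrak m_s}\ \prod_{E\in\Gamma}\big(\ee^{\Delta_E\phi(z)}-1\big)\prod_{c=1}^s\big(u_c+y-e(U)\big)_{\nu(U)-|\mathfrak m_c|}.
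\]
Here $z=y-\mu(U)$, and the sum is over the tuples for which $\Gamma$, together with the hyperedges induced by $\mathfrak m_1,\dots,\mathfrak m_s$, is Hall on $(U,o)$.
\end{Theorem}

If $u_c>d-1$, all the falling factorials are positive, because their factors are at least $u_c+z+1$ and $z\ge-d$.

\subsection{The random hypergraph}

Assume now that $\phi$ is real, that $\Delta^j\phi(-d)\ge0$ for $2\le j\le2d$, and that $u_c\in\bZ_{\ge0}$. Let $B^+$ and $B^-$ be sets of $d$ points each. Define a random hypergraph $\bG(r)$ on $B^+\sqcup B^-$ by the following independent choices.
\begin{itemize}
\item[(1)] Include each subset $E$ meeting both $B^+$ and $B^-$ with probability $1-\exp\big({-}\Delta^{|E|}\phi(-d)\big)$.
\item[(2)] For each $c$, take a uniformly random injection $B^-\to B^+\sqcup\{1,\dots,u_c\}$, and include the pairs it forms between $B^-$ and $B^+$.
\end{itemize}
Identify $B^\pm$ with $B_{V^\pm}$. Contracting each $B_v$ to the vertex $v$ gives a hypergraph $\bG(r)/(\mu,\nu)$ on $V$.

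\begin{Proposition}\label{prop-prob}
For every $o\in V$,
\[
D(\mu,\nu)=r(1)\cdots r(d)\cdot\Prob\big(\bG(r)/(\mu,\nu)\text{ is Hall on }(V,o)\big).
\]
\end{Proposition}

\begin{proof}
Apply Lemmas~\ref{lem-expand} and~\ref{lem-rook} with $y=0$ to the vertex set $B^+\sqcup B^-$, all parts being $1$. Every tuple $(\Gamma,\mathfrak m_1,\dots,\mathfrak m_s)$ is compatible with the one-block partition. So the total weight of all tuples is $(\Lambda^dA^d)_{00}=r(1)\cdots r(d)$. After division by this number, the weights are precisely the law described in (1) and (2).

An ordered partition $\bm S$ of $V$ induces an ordered partition of $B^+\sqcup B^-$ with the same operator product. Hence
\[
(M_{S_1}\cdots M_{S_p})_{00}=r(1)\cdots r(d)\cdot\Prob\big(\bG(r)/(\mu,\nu)\text{ is compatible with }\bm S\big).
\]
The claim now follows from Proposition~\ref{prop-lax}, equation \eqref{eq-LU} and Lemma~\ref{lem-hall}.
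\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-prob}]
Let $1\le k\le k_0$, and consider the shifted weight $x\mapsto r(x-k)$ for $-d<x\le d$. It has the form \eqref{eq-gen}, with the nonnegative integers $u_c-k$ and with
\[
\phi(x)-\phi(x-1)=\beta(x-k)-\sum_c\log(w_c+k-x).
\]
All derivatives of positive order of the right-hand side are nonnegative for real $x\le d$. So the hypotheses above hold. Let $\bG_k$ be the resulting random hypergraph. By Proposition~\ref{prop-prob}, the $k$-th term of \eqref{eq-prob} equals $C^{[1-k]}-C^{[-k]}$, and the sum telescopes.

If $k_0$ is finite, then $C^{[-k_0]}=0$, since it is divisible by $r(-k_0)=0$. If $k_0=\infty$, then $r(x)\to0$ as $x\to-\infty$, and $C^{[-k]}\to0$ by homogeneity. This proves \eqref{eq-prob}.

Now merge two parts of $\mu$, and choose $o\in V^-$. The new hypergraph is obtained from the old one by identifying two vertices of $V^+$. The preimage of a closed deficient set is closed and deficient. So if the old hypergraph is Hall, then so is the new one, and no term of \eqref{eq-prob} decreases. For two parts of $\nu$, choose $o\in V^+$ instead.
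\end{proof}

The model also compares different weights. Put $p_r=D(\mu,\nu)/(r(1)\cdots r(d))$. The hypergraph $\bG(rr')$ has the law of the union of independent copies of $\bG(r)$ and $\bG(r')$. Adding hyperedges preserves Hall's condition, and so we get

\begin{Corollary}
If $r$ and $r'$ satisfy the hypotheses of this subsection, then
\[
0\le p_r\le1\qquad\text{and}\qquad 1-p_{rr'}\le(1-p_r)(1-p_{r'}).
\]
\end{Corollary}

\section{Application to weighted double Hurwitz numbers}\label{sec-app}

\subsection{The genus expansion}\label{sec-genus}

Let $r(k)=G(\hbar k)$, where $\log G(x)=\sum_{p\ge1}\gamma_px^p/p!$. The connected weighted double Hurwitz numbers $H_g^G$ of~\cite{GH} are given by
\[
C(\mu,\nu)=z_\mu z_\nu\sum_{g\ge0}\hbar^{2g-2+n+m}H^G_g(\mu,\nu),
\]
where $z_\mu$ is the order of the centralizer of a permutation of type $\mu$. Theorem~\ref{thm-main} is an identity between Laurent polynomials in the quantities $\ee^{\phi(k)}$. It therefore applies to the formal series
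\[
\phi(k)=\sum_{p\ge1}\gamma_p\hbar^p\frac{B_{p+1}(k+1)}{(p+1)!},
\]
where $B_p$ are the Bernoulli polynomials. The operator $\Delta_E$ kills polynomials of degree less than $|E|$, so
\begin{equation}\label{eq-order}
\ee^{\Delta_E\phi(z)}-1=\hbar^{|E|-1}\gamma_{|E|-1}\prod_{v\in E}a_v+O\big(\hbar^{|E|}\big).
\end{equation}

For a pair $(\Gamma,\Gamma')$ in \eqref{eq-main}, form the incidence graph joining each hyperedge to its vertices. It has two components, so its first Betti number is
\[
b_1=\sum_{E\in\Gamma\cup\Gamma'}(|E|-1)-(n+m-2).
\]
By \eqref{eq-order}, the corresponding term is $O(\hbar^{n+m-2+b_1})$. When $b_1=0$, both $\Gamma$ and $\Gamma'$ are hypertrees, and the leading coefficient does not depend on $y$. Thus we have

\begin{Corollary}\label{cor-genus}
Only the pairs with $b_1\le2g$ contribute to $H_g^G$. In genus zero,
\[
H_0^G(\mu,\nu)=\frac1{z_\mu z_\nu}\sum_{\substack{U\sqcup U'=V,\ e(U)>0\\ 1\in U,\ n+1\in U'}}e(U)\sum_{\Gamma,\Gamma'}\ \prod_{E\in\Gamma\cup\Gamma'}\Big(\gamma_{|E|-1}\prod_{v\in E}a_v\Big),
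\]
where $\Gamma$ and $\Gamma'$ run over the Hall hypertrees on $(U,1)$ and $(U',n+1)$.
\end{Corollary}

For $G(x)=\ee^x$, a different positive formula in genus zero is due to Duchi, Poulalhon and Schaeffer~\cite{DPS}. For $g>0$, the $\hbar$-coefficients of an individual term of \eqref{eq-main} need not be positive. The positivity in Theorems~\ref{thm-pos} and~\ref{thm-prob} concerns the series summed over the genus.

\subsection{Completed cycles and relative invariants of $\mathbb P^1$}

For completed $\rho$-cycles one takes $f(s)=\beta s^\rho/\rho!$. Then $\Delta_E\phi=0$ for $|E|>\rho$, so \eqref{eq-main} involves only hyperedges with at most $\rho$ vertices. The stationary invariants of $\mathbb P^1$ relative to two points correspond to $f(s)=\sum_ix_is^{i+1}/(i+1)!$; see \cite{OP} and \cite[Section~7]{WY}. Here the variable $x_i$ enters the weights of the hyperedges with at most $i+1$ vertices. For a single completed cycle with $\rho\ge3$ the formula remains exact, but condition (i) of Theorem~\ref{thm-pos} can fail, and then the terms need not have a common sign.

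\subsection{Monotone and mixed double Hurwitz numbers}

Up to a constant factor, the weight of the mixed numbers~\cite{GGN} is $r(k)=\ee^{\beta k}/(w-k)$. The case $\beta=0$ gives the monotone numbers. We may take
\[
\phi(k)=\tfrac12\beta k(k+1)+\log\Gamma(w-k),
\]
where $\Gamma$ now denotes the gamma function. For $\beta\ge0$ and $w>d-1$, all differences of $\phi$ of order at least two are positive on $[-d,d-1]$. So \eqref{eq-main} is a finite formula without cancellation for the full generating series, for all pairs of profiles. Theorem~\ref{thm-prob} gives
\[
C\big((1^d),(1^d)\big)\le C(\mu,\nu)\le C\big((d),(d)\big).
\]

\begin{Example}
Let $G(x)=1/(1-x)$, so that $\gamma_p=(p-1)!$. For $\mu=(d)$, Corollary~\ref{cor-genus} forces $U'=\{2\}$. A hypertree on $U$ is then a set partition of the other $m-1$ vertices of $V^-$, and a block of size $p$ has weight $(p-1)!\,d$ times the product of its parts. Summing over set partitions gives
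\[
z_\mu z_\nu H_0^G\big((d),\nu\big)=\nu_1\cdots\nu_m\cdot d(d+1)\cdots(d+m-2).
\]
For $\nu=(1^d)$ this is $d!$ times the Catalan number $\frac1d\binom{2d-2}{d-1}$, the known count of minimal monotone factorizations of a $d$-cycle. In the situation of Example~\ref{ex-22} we obtain
\[
z_\mu z_\nu H_0^G(\mu,\nu)=\mu_1\mu_2\nu_1\nu_2(\mu_2+1).
\]
\end{Example}

\end{document}
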